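\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle_\rho}

\begin{document}

\title{Unassisted quantum rate distortion without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Datta, Hsieh, and Wilde expressed the unassisted quantum rate distortion
function as a regularized entanglement of purification and asked whether the
regularization is needed. We answer this question at low rates for every
finite-dimensional source, with entanglement fidelity as the distortion
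measure. If the largest eigenvalue of the source is simple, then amplitude
damping followed by Schumacher compression is exactly optimal on an interval of
distortions, and an exponential strong converse holds there. If the source is
sufficiently close to pure, the interval is the whole range, which gives the
entire rate distortion curve of such a qubit source in closed form. If the
largest eigenvalue is degenerate, we determine the leading term at low rates
and show that every finite level of the regularization is too large by an
unbounded factor. We also prove a single-letter formula at low rates for
generic distortion observables.
\end{abstract}

\section{Introduction}

Shannon's rate distortion theorem determines how far a memoryless source can be
compressed when an average distortion $D$ is tolerated \cite{Shannon,CT}. The
optimal rate is
\begin{equation}
R(D)=\min_{p(\hat u|u)\,:\,\mathbb{E}\,d(U,\hat U)\le D} I(U;\hat U).
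\label{shannon}
\end{equation}
The formula is useful because it is single-letter. A code may act on
arbitrarily long blocks, yet the minimization involves one source symbol.

In the quantum setting, Schumacher found the single-letter limit of lossless
compression \cite{Schumacher}, and Barnum posed the lossy problem with a
distortion measure based on entanglement fidelity \cite{Barnum}. Datta, Hsieh,
and Wilde \cite{DHW} proved that the resulting function $R^q(D)$ is a
regularized entanglement of purification \cite{THLD}. Their formula optimizes
over blocks of unbounded length, and they left open whether this can be
avoided. Wilde \textit{et al}.~extended the formula to general distortion
observables and again raised the problem of a single-letter expression
\cite{WDHW}.

More is known when an additional resource is free. With shared entanglement,
the rate is half of a minimized mutual information \cite{DHW}, and there are
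finite-blocklength bounds \cite{DRRW}. With free classical communication, the
rate is a regularized entanglement of formation \cite{WDHW}. Devetak and Berger
treated the isotropic qubit in this setting \cite{DB}, Fang treated maximally
mixed sources of any dimension \cite{Fang}, and a theorem of Dong \textit{et
al}.~removes the regularization for all qubit sources \cite{Dong}. For the
unassisted problem these results give only lower bounds. The entanglement of
purification is additive on some special states, such as those supported on the
symmetric subspace \cite{CW}, but it is now known to be non-additive in general
\cite{KG,KN}. Additivity on tensor powers would not suffice in any case, since
a rate distortion code is constrained only through its average marginal.

In this paper, we evaluate $R^q(D)$ itself. Our first result
(Theorem~\ref{thm:general}) concerns the simplest protocol of Ref.~\cite{DHW},
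in which the sender applies one channel to each symbol and Schumacher
compresses the outputs. For a generic distortion observable, this protocol is
exactly optimal on an interval of distortions ending at the zero-rate point
$D_{\max}$. Below its rate, the probability of meeting the distortion level
decays exponentially.

We next identify the optimal channel for entanglement fidelity
(Theorem~\ref{thm:ad}). It is an amplitude damping channel, and for sources
close enough to pure it is optimal at \emph{every} distortion. In particular, a
qubit source with eigenvalues $1-q$ and $q$, where $q$ is below an absolute
constant, has
\begin{equation}
R^q(D)=h\!\left(\frac{(\sqrt{1-D}-1+q)^2}{q}\right),\qquad
0\le D\le 1-(1-q)^2,
\label{qubit}
\end{equation}
with $h$ the binary entropy. To our knowledge, no value of Barnum's function
with $0<D<D_{\max}$ was previously known for a finite-dimensional source.

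We finally treat the sources that Theorem~\ref{thm:ad} leaves out, namely those
with a degenerate largest eigenvalue (Theorem~\ref{thm:deg}). Here classical
codes are optimal to leading order at low rates, and no finite level of the
regularization is correct. For the isotropic qubit we find
$R^q(3/4-\delta)\sim8\delta^2$ nats, which is six times the
entanglement-assisted lower bound.

Our main converse combines two familiar devices. One is the derivation of
entropy inequalities by differentiating an interpolated norm inequality, which
goes back to Hirschman \cite{Hirschman}. The other is the comparison of
channels through $\chi^2$-type quadratic forms, as in Ref.~\cite{MP}. The new
step is the construction of an analytic family of operators for which the
resulting bound is tight.

Section~\ref{sec:not} fixes notation. Section~\ref{sec:single} describes the
task and proves the single-letter formulas, and Section~\ref{sec:deg} treats
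degenerate sources. Section~\ref{sec:concl} lists open questions. Three
supporting lemmas are in the appendix.

\section{Notation and Definitions}
\label{sec:not}

All systems are finite-dimensional. Logarithms are natural, so rates are in
nats. We write $H$ for the entropy, $I(\cdot\,;\cdot)$ for the mutual
information, and $D(\cdot\|\cdot)$ for the relative entropy. The source state
and its purification are
\[
\rho=\sum_{j=0}^{d-1}p_j\proj{j},\qquad
\ket{\psi^\rho}_{RA}=\sum_j\sqrt{p_j}\,\ket{jj},\qquad
p_0\ge\dots\ge p_{d-1}>0,\quad d\ge2 .
\]
The same symbol $\rho$ denotes the marginal on the reference $R$, and
$\psi^\rho=\proj{\psi^\rho}$. The output system $B$ has dimension $d_B\ge2$.
The states $(\mathrm{id}\otimes\mathcal N)(\psi^\rho)$, for channels
$\mathcal N$ from $A$ to $B$, are exactly the states $\omega_{RB}$ with
$\omega_R=\rho$. We omit tensor factors of the identity. For an operator $X$ on
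$RB$, its \emph{source average} is the operator
\[
\av{X}\equiv\Tr_R[(\rho\otimes I)X]
\]
on $B$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_t$ for Schatten
norms. For a bipartite vector, $\|\cdot\|_t$ is the Schatten norm of its
coefficient matrix. We use the following form of complex interpolation (see,
e.g., \cite{Beigi}). If a matrix-valued function $F$ is bounded and analytic on
the strip $0\le\mathrm{Re}\,z\le1$, then for $0\le\theta\le1$,
\begin{equation}
\|F(\theta)\|_{4/(2-\theta)}\le
\Big(\sup_{t\in\mathbb R}\|F(it)\|_2\Big)^{1-\theta}
\Big(\sup_{t\in\mathbb R}\|F(1+it)\|_4\Big)^{\theta}.
\label{stein}
\end{equation}
We also use the associated Riesz--Thorin theorem. A linear map with
$2\to2$ norm $a_0$ and $4\to4$ norm $a_1$ has norm at most
$a_0^{1-\theta}a_1^\theta$ for the exponent $4/(2-\theta)$.

\section{Single-Letter Quantum Rate-Distortion}
\label{sec:single}

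\subsection{The Information Processing Task}

We follow Refs.~\cite{DHW,WDHW}. A code of length $n$ consists of an encoding
channel from $A^n$ to a system of dimension $M$ and a decoding channel from
that system to $B^n$. Its rate is $r=\frac1n\ln M$. Let $\bar\omega$ be the
average of the $n$ marginals on $R_iB_i$ that it produces from
$(\psi^\rho)^{\otimes n}$. Given a distortion observable $\Delta\ge0$ on $RB$,
the average distortion is $\Tr\bar\omega\Delta$. Barnum's entanglement fidelity
criterion is the case $B\simeq A$, $\Delta=I-\psi^\rho$.

The function $R^q(D)$ is the infimum of the rates of code sequences whose
average distortion is asymptotically at most $D$. It vanishes for
$D\ge D_{\max}$, where $D_{\max}$ is the smallest eigenvalue of $\av\Delta$.
For entanglement fidelity, $\av\Delta=I-\rho^2$ and $D_{\max}=1-p_0^2$.

Let $\Pr\{\bar\Delta\le D\}$ be the probability that a measurement of
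$\bar\Delta=\frac1n\sum_i\Delta_{R_iB_i}$ on the output gives at most $D$. We
say that the \emph{exponential strong converse} holds at $D$ if there is $a>0$
such that every code of length $n$ and rate $r<R^q(D)$ satisfies
\begin{equation}
\Pr\{\bar\Delta\le D\}\le\exp\!\big(-an\,(R^q(D)-r)^2\big).
\label{sc}
\end{equation}

A \emph{code vector} is a unit vector $\Psi$ on $R^nE_AB^nE_B$ whose marginal
on $R^n$ is $\rho^{\otimes n}$. Schatten norms and Schmidt ranks refer to the
cut $R^nE_A:B^nE_B$. Dilating the encoder and decoder of a code to isometries
gives a code vector of Schmidt rank at most $M$. The $k$th level of the
regularized entanglement of purification formula is
\[
R_k(D)\equiv\frac1k\inf\big\{H(B^kE_B)_\Psi:\ \Psi\text{ a code vector of
length }k,\ \Tr\bar\omega\Delta\le D\big\}.
\]
The coding theorem of Refs.~\cite{DHW,WDHW} states that
$R^q(D)=\lim_kR_k(D)$. Taking tensor powers gives, for every $k$,
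\begin{equation}
R^q(D)\le R_k(D)\le
\min\{H(\omega_B):\ \omega_R=\rho,\ \Tr\omega\Delta\le D\}.
\label{ach}
\end{equation}

\subsection{Norm Inequalities and Rate-Distortion Converses}

We first prove two lemmas that give a sufficient condition for equality in
(\ref{ach}). Fix a candidate state $\omega$ with $\omega_R=\rho$, and write
$\tau=\omega_B=\sum_jx_j\proj j$ in an eigenbasis, with $x_0$ largest. Define
\begin{equation}
P=\proj0_B,\qquad Q=I-P,\qquad s=\sum_{j\ge1}\sqrt{x_j},\qquad
L=\sum_{j\ge1}L_j\proj j_B,
\label{defs}
\end{equation}
where $L_j=\ln(x_0/x_j)$ if $x_j>0$, and $L_j=0$ otherwise.

\begin{lemma}
\label{lem:main}
For every $\beta\ge1$ there is $c=c(d,d_B,\beta)\in(0,1)$ with the following
property. Suppose that an operator $G$, a Hermitian operator $V$ on $RB$, and a
number $\gamma>0$ satisfy
\begin{enumerate}
\item[(i)] $G=\sum_{j\ge1}G_j\otimes\ket j\bra0$ with $\|G_j\|^2\le\beta x_j$,
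and $Q\omega=G\omega$;
\item[(ii)] $(L+V)(P+G)=0$;
\item[(iii)] $\av{QVQ}\ge\gamma Q$ and $s+\|V\|^2\le c\gamma$.
\end{enumerate}
Then there is an entire family of invertible operators $T(z)$ on $RB$, with
$T(0)=I$ and $4T'(0)=-\ln x_0-V$, such that every code vector of every length
$n$ satisfies
\begin{equation}
\|T(\theta)^{\otimes n}\Psi\|_{4/(2-\theta)}\le1,\qquad0\le\theta\le1.
\label{norm}
\end{equation}
\end{lemma}

Condition (i) says that $\omega$ is supported on the range of $P+G$, and (ii)
is a stationarity condition. Condition (iii) says that $V$ is weak but
penalizes, on average over the source, every output orthogonal to $\ket0$. It
will matter that $c$ does not depend on $\rho$.

\begin{proof}
Constants in $O(\cdot)$ depend only on $d$, $d_B$ and $\beta$, and we take $c$
small compared with them. Put $\eta^2=s+\|V\|^2$. Condition (iii) gives
$\gamma\le\|V\|$, and hence $\|V\|\le c$ and $\eta^2\le c\gamma\le c^2$. Also
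$\|G\|=O(s)$ and $1-x_0\le s^2$.

\emph{Step 1: Rotating the support of $\omega$.}
Let $S=G-G^\dagger$ and $U=(I+S)(I-S^2)^{-1/2}$. Then $U$ is unitary and
$\|U-I\|=O(s)$. Since $-S^2=G^\dagger G+GG^\dagger$, we have
\[
UP=(P+G)(I+G^\dagger G)^{-1/2},\qquad UQ=(Q-G^\dagger)C,\qquad
C\equiv(I+GG^\dagger)^{-1/2}.
\]
Thus $UP$ has the same range as $P+G$. By (i),
$\omega'\equiv U^\dagger\omega U=\rho'\otimes\proj0$ for some state $\rho'$.
By (ii), the Hermitian operator
\[
J\equiv U^\dagger(L+V)U-L
\]
satisfies $JP=0$, so that $J=(CLC-L)+QU^\dagger VUQ$.

The norm of $L$ may be large, but (ii) gives $LG=-V(P+G)$, so $\|LG\|=O(1)$.
Since $C-I$ is $GG^\dagger$ times an operator of norm at most $1/2$, we get
$\|L(C-I)\|=O(s)$ and therefore $\|CLC-L\|=O(s)$. It follows that
$J=QVQ+O(s)$, and so
\begin{equation}
\av J\ge\tfrac12\gamma Q,\qquad\|J\|=O(\eta).
\label{J}
\end{equation}

\emph{Step 2: The analytic family.}
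Put $N=(J-\av J)/4$ and $\Gamma=e^{-z\av J/4}$, and define
\begin{equation}
T(z)=x_0^{-z/4}\,e^{zL/4}Ue^{-zL/4}\,\Gamma\,e^{-N\sinh z}\,U^\dagger .
\label{T}
\end{equation}
We use $\sinh z$ because it has derivative one at the origin, is imaginary on
the imaginary axis, and is bounded on the strip. The family is bounded on the
strip and unitary for imaginary $z$. Moreover, $T(0)=I$ and
\[
4T'(0)=-\ln x_0+L-U(L+J)U^\dagger=-\ln x_0-V .
\]
By (\ref{stein}), it remains to show that $\|T(z)^{\otimes n}\Psi\|_4\le1$
when $\mathrm{Re}\,z=1$. Fix such a $z$ and write $T=T(z)$. We will verify the
single-copy hypothesis of Lemma~\ref{lem:tensor} in the appendix.

\emph{Step 3: The map induced by $T$.}
For any operator $X$ on $RB$, put
\[
\Phi(X)=\Tr_R[TUXU^\dagger T^\dagger],\qquad X_B=\Tr_RX,\qquad
X^\circ=X-\rho\otimes X_B .
\]
The factor $e^{-zL/4}\Gamma e^{-N\sinh z}$ commutes with $P$ and is the
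identity on its range. Hence
\begin{equation}
\Phi(\omega')=x_0^{-1/2}e^{L/2}\tau=\tau^{1/2}.
\label{fix}
\end{equation}
The operator $x_0^{-1/2}e^{L/2}\tau^{1/2}$ is the projector onto the support of
$\tau$. It commutes with $U$, because $G_j=0$ whenever $x_j=0$. With
$W=\Gamma e^{-N\sinh z}$, we obtain
\[
(TU)^\dagger\tau^{1/2}TU=W^\dagger(\tau/x_0)^{1/2}W=P+Z,
\]
where $Z=QZQ\ge0$ and $\|Z\|=O(s)$. Therefore
\begin{equation}
\Tr[\tau^{1/2}\Phi(X)]=\ell(X)\equiv\Tr[(P+Z)X].
\label{ell}
\end{equation}

Next we expand $TU$. By (i), $\hat S=e^{zL/4}Se^{-zL/4}$ has norm
$O(\sum_{j\ge1}x_j^{1/4})=O(\sqrt s)$. The power series of $U$ then gives
$e^{zL/4}Ue^{-zL/4}=I+\hat S+O(s)$. Let $\omega_{00}=\bra0\omega\ket0$, an
operator on $R$. By (i), $\Tr G_j\omega_{00}=\bra j\tau\ket0=0$. Since
$\rho-\omega_{00}$ is positive with trace $1-x_0$, it follows that
$|\Tr\rho G_j|\le s^2\|G_j\|$, and so $\av{\hat S}=O(s^2)$. Up to a phase,
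\[
TU=\Gamma+F+O(\eta^2),\qquad F=(\hat S-\av{\hat S})\Gamma-\Gamma N\sinh z .
\]
Here $\|F\|=O(\eta)$, and $\av F=0$ because $\Gamma$ acts on $B$ alone. The
terms of $\Phi$ that are linear in $F$ thus vanish on $\rho\otimes X_B$, and
\[
\Phi(X)=\Gamma X_B\Gamma^\dagger
+O\big(\eta\|X^\circ\|_2+\eta^2\|X_B\|_2\big).
\]
By (\ref{J}), $\Gamma P=P$ and $\|\Gamma Q\|\le e^{-\gamma/8}$. Consequently,
whenever $\bra0X_B\ket0=0$,
\begin{equation}
\|\Phi(X)\|_2\le\big(e^{-\gamma/8}+O(\eta^2)\big)\|X_B\|_2
+O(\eta)\|X^\circ\|_2 .
\label{contract}
\end{equation}

\emph{Step 4: A measurement of the reference.}
Let $h_1,\dots,h_{d^2}$ be an orthonormal basis of Hermitian operators on $R$.
For $y=\pm1,\dots,\pm d^2$, define $f_{\pm a}=\pm(h_a-\Tr\rho h_a)/8$, and put
$w=1/(2d^2)$. Then $\|f_y\|\le1/4$, and $\Pi_y=w(I+f_y)$ is a POVM with
$\Tr\rho\Pi_y=w$.

Choose $\kappa=O(s)$ with $\|Z\|\le\kappa$ and
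$\|U^\dagger f_yU-f_y\|\le\kappa/4$ for all $y$. Put $\alpha=1-\kappa$ and
\[
\Omega_y=\kappa(I+f_y)+U^\dagger f_yU-f_y,\qquad\Omega=\kappa Q-Z,
\]
so that $0\le\Omega\le\kappa I\le2\Omega_y$. Define completely positive maps
from $RB$ to $B$ by
\begin{align*}
\Lambda_y^+(UXU^\dagger)&=w\alpha\Tr_R[(I+f_y)X]
+w\Tr[(\Omega_y-\Omega/2)X]\,\proj0,\\
\Lambda_y^-(UXU^\dagger)&=w\Tr[(\Omega/2)X]\,\proj0 .
\end{align*}
Since $\alpha(I+f_y)+\Omega_y=U^\dagger(I+f_y)U$, we have
$(\Lambda_y^++\Lambda_y^-)^\dagger(I)=\Pi_y$.

Let $\Lambda_y=\Lambda_y^+-\Lambda_y^-$. Then $w^{-1}\Lambda_y(UXU^\dagger)$
is the sum of
\[
\alpha X_B+\Tr[(\kappa P+Z)X]\proj0\quad\text{and}\quad
\Xi_y(X)\equiv\alpha\Tr_R[f_yX]+\Tr[(U^\dagger f_yU-\alpha f_y)X]\proj0 .
\]
The first term does not depend on $y$, and its $00$ entry is $\ell(X)$. The
second is odd in $y$. The cross terms cancel on summing over $y$, which gives
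\begin{equation}
\sum_y\frac{\|\Lambda_y(UXU^\dagger)\|_2^2}{w}
=|\ell(X)|^2+\alpha^2\|X_B-PX_BP\|_2^2+b(X)^2,
\label{dom}
\end{equation}
where $b(X)^2=w\sum_y\|\Xi_y(X)\|_2^2$.

We need two facts about $\Xi_y$. First,
$\Xi_y(\omega')=\Tr[f_y\omega]\proj0=0$. Second,
$w\sum_y\|\Tr_R[f_yX]\|_2^2=\|X^\circ\|_2^2/(8d)^2$, while the last term of
$\Xi_y(X)$ is $O(s)\|X\|_2$. For small $c$ this implies
\begin{equation}
\|X^\circ\|_2=O\big(b(X)+s\|X_B\|_2\big).
\label{circ}
\end{equation}

\emph{Step 5: Comparison.}
We claim that $\|\Phi(X)\|_2^2$ is at most (\ref{dom}). By (\ref{ell}) and
$\|\tau^{1/2}\|_2=1$, the claim is equivalent to
\begin{equation}
\|\Phi(X)-\ell(X)\tau^{1/2}\|_2^2\le\alpha^2\|X_B-PX_BP\|_2^2+b(X)^2 .
\label{claim}
\end{equation}
Neither side changes when a multiple of $\omega'$ is added to $X$, by
(\ref{fix}), $\ell(\omega')=1$ and $\Xi_y(\omega')=0$. We may therefore assume
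$\bra0X_B\ket0=0$. Then
\begin{align*}
\|\Phi(X)-\ell(X)\tau^{1/2}\|_2^2&\le\|\Phi(X)\|_2^2\\
&\le\Big[\big(e^{-\gamma/8}+O(\eta^2)\big)\|X_B\|_2+O(\eta)\,b(X)\Big]^2\\
&\le\big(e^{-\gamma/4}+O(\eta^2)\big)\big(\alpha^2\|X_B\|_2^2+b(X)^2\big).
\end{align*}
The first inequality holds because the left side is the squared norm of an
orthogonal projection of $\Phi(X)$. The second combines (\ref{contract}) and
(\ref{circ}). The third is the Cauchy--Schwarz inequality, with
$\alpha=1-O(\eta^2)$. Finally,
$e^{-\gamma/4}+O(\eta^2)\le1-\gamma/8+O(c\gamma)\le1$ for small $c$. This
proves (\ref{claim}), and Lemma~\ref{lem:tensor} gives
$\|T^{\otimes n}\Psi\|_4\le1$.
\end{proof}

\begin{lemma}
\label{lem:conv}
Under the hypotheses of Lemma~\ref{lem:main}, every code vector satisfies
\begin{equation}
\tfrac1nH(B^nE_B)_\Psi\ge H(\tau)-\Tr[(\bar\omega-\omega)V].
\label{line}
\end{equation}
Suppose also that, for some $\lambda\ge0$ and some Hermitian $Y$ on $R$,
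\begin{equation}
V\le\lambda\Delta+Y,\qquad\Tr\omega(\lambda\Delta+Y-V)=0.
\label{slack}
\end{equation}
Then, at $D=\Tr\omega\Delta$, we have $R^q(D)=H(\tau)$ and the exponential
strong converse holds.
\end{lemma}

\begin{proof}
H\"older's inequality and (\ref{norm}) give
$\mathrm{Re}\bra\Psi T(\theta)^{\otimes n}\ket\Psi\le\|\Psi\|_{4/(2+\theta)}$.
Both sides equal one at $\theta=0$. Comparing right derivatives gives
\[
n(-\ln x_0-\Tr\bar\omega V)\le H(B^nE_B)_\Psi .
\]
By (i) and (ii), $(L+V)\omega=0$, so
$-\ln x_0-\Tr\omega V=-\ln x_0+\Tr\tau L=H(\tau)$. This proves (\ref{line}).

Now assume (\ref{slack}). Since $\bar\omega_R=\rho$, (\ref{line}) shows that
every code has rate at least $H(\tau)-\lambda(\Tr\bar\omega\Delta-D)$. Together
with (\ref{ach}), this gives $R^q(D)=H(\tau)$.

In the rest of the proof, constants may depend on all single-copy data but not
on $n$, $\theta$ or the code. Put $Y'=Y+\ln x_0$, so that
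$\Tr\rho Y'=-H(\tau)-\lambda D$, and let
\[
K=e^{-\theta Y'/4}e^{-\theta\lambda\Delta/4}T(\theta)^{-1}
=e^{-\theta(\lambda\Delta+Y-V)/4}+O(\theta^2).
\]
By (\ref{slack}), $K^{\otimes n}$ has $2\to2$ norm at most $e^{O(n\theta^2)}$.
Expanding $K-I=O(\theta)$ in products of operators on $R$ and on $B$ shows that
its $4\to4$ norm is at most $e^{O(n\theta)}$. By the Riesz--Thorin theorem, its
norm for the exponent $4/(2-\theta)$ is at most $e^{O(n\theta^2)}$. Hence
\begin{align*}
e^{-n\theta\lambda D/4}\Pr\{\bar\Delta\le D\}
&\le\bra\Psi\big(e^{\theta Y'/4}KT(\theta)\big)^{\otimes n}\ket\Psi\\
&\le e^{O(n\theta^2)}\big\|(e^{\theta Y'/4})^{\otimes n}\Psi\big\|_{4/(2+\theta)}\\
&\le e^{O(n\theta^2)}M^{\theta/4}\big(\Tr\rho\,e^{\theta Y'/2}\big)^{n/2}.
\end{align*}
The first step is Markov's inequality. The second uses H\"older's inequality
and (\ref{norm}). The third holds because an operator on $R^n$ cannot raise the
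Schmidt rank above $M$. Expanding the last factor gives
\[
\Pr\{\bar\Delta\le D\}\le\exp\big[-\tfrac14n\theta(H(\tau)-r)+C_1n\theta^2\big]
\]
for a constant $C_1$, which we may take larger than $H(\tau)$. The choice
$\theta=(H(\tau)-r)/(8C_1)$ proves (\ref{sc}).
\end{proof}

\subsection{Rate-Distortion Coding with a General Distortion Observable}

The next theorem applies when the best output at rate zero is unique and
$\Delta$ couples it coherently to other outputs. Both conditions hold for
generic $\Delta$.

\begin{theorem}
\label{thm:general}
Suppose that the smallest eigenvalue of $\av\Delta$ is simple, with eigenvector
$\ket e$, and that $\Delta$ does not commute with $I\otimes\proj e$. Then there
is $D_0<D_{\max}$ such that, for all $D_0\le D<D_{\max}$,
\begin{equation}
R^q(D)=\min_{\mathcal N\,:\,\Tr[\Delta(\mathrm{id}\otimes\mathcal N)(\psi^\rho)]\le D}
H(\mathcal N(\rho)),
\label{single}
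\end{equation}
and the exponential strong converse holds at $D$.
\end{theorem}

\begin{proof}
Achievability is (\ref{ach}). For the converse, let $g>0$ be the gap between
the two smallest eigenvalues of $\av\Delta$. For $\lambda>0$, let $\omega$
minimize
\begin{equation}
H(\omega_B)+\lambda\Tr\omega\Delta\quad\text{subject to }\omega_R=\rho,
\label{lagr}
\end{equation}
and use the notation (\ref{defs}). Asymptotic statements refer to
$\lambda\to0$ and are uniform over the minimizers.

Comparison with $\rho\otimes\proj e$ gives $H(\tau)\le\lambda D_{\max}$ and
$\Tr\omega\Delta\le D_{\max}$. The first bound forces $x_0\to1$, so that
$\omega-\rho\otimes\proj0\to0$. The second then forces $\proj0\to\proj e$. In
particular, $\omega_{00}\ge\rho/2$ for small $\lambda$.

By Lemma~\ref{lem:stat} in the appendix, there is a Hermitian $Y$ on $R$ with
\begin{equation}
(L+V)\omega=0,\qquad V=\lambda\Delta+Y .
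\label{EL}
\end{equation}
The $00$ block of this equation reads
$Y\omega_{00}=-\lambda\bra0\Delta\omega\ket0$. Hence
$Y=-\lambda\bra e\Delta\ket e+o(\lambda)$ and
$\Tr\rho Y=-\lambda D_{\max}+o(\lambda)$. It follows that
\begin{equation}
\|V\|=O(\lambda),\qquad\av{QVQ}\ge\lambda(g-o(1))Q .
\label{gap}
\end{equation}

Let $Q_+$ project onto the levels $j\ge1$ with $x_j>0$, so that
$Q\omega=Q_+\omega$. On these levels $L_j\to\infty$. Multiplying (\ref{EL}) by
$Q_+$ gives $Q\omega=G\omega$, where
\[
G=-(L+Q_+VQ_+)^{-1}Q_+VP=o(\lambda)
\]
and the inverse is taken on the range of $Q_+$. Therefore
\begin{equation}
\omega=(P+G)(\omega_{00}\otimes\proj0)(P+G)^\dagger,\qquad
x_j=\Tr G_j\omega_{00}G_j^\dagger\quad(j\ge1).
\label{graph}
\end{equation}
This gives $\frac12p_{d-1}\|G_j\|^2\le x_j\le\|G_j\|^2$. Thus (i) holds with
$\beta=2/p_{d-1}$, and $s=o(\lambda)$. Since $\omega_{00}$ is invertible,
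$\omega$ and $P+G$ have the same range, and (ii) follows from (\ref{EL}). By
(\ref{gap}), (iii) holds with $\gamma=\lambda g/2$ for all $\lambda$ up to some
$\lambda_0>0$. Lemma~\ref{lem:conv} now proves both assertions at
$D=\Tr\omega\Delta$.

It remains to show that these distortions fill an interval. After decreasing
$\lambda_0$, conditions (ii) and (iii) also hold for
$V-\frac14\lambda g\,(Q-G)^\dagger(Q-G)$, because $(Q-G)(P+G)=0$ and
$(Q-G)Q=Q$. Apply (\ref{line}) with this operator and $n=1$ to another
minimizer $\tilde\omega$ of (\ref{lagr}). The result is
$\Tr\tilde\omega(Q-G)^\dagger(Q-G)\le0$, so $\tilde\omega$ has the form
(\ref{graph}) with the same $G$. The marginal constraint
$\tilde\omega_{00}+\sum_jG_j\tilde\omega_{00}G_j^\dagger=\rho$ has a unique
solution, since $\sum_j\|G_j\|^2<1$. Hence $\tilde\omega=\omega$.

By uniqueness and compactness, the distortion $D_\lambda$ of the minimizer is
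continuous on $(0,\lambda_0]$. It tends to $D_{\max}$ as $\lambda\to0$. The
state $\rho\otimes\proj e$ is never a minimizer, since (\ref{EL}) would then
give $Q\Delta P=0$, contrary to the hypothesis. The minimum in (\ref{lagr}) is
thus below $\lambda D_{\max}$, so $D_{\lambda_0}<D_{\max}$. We take
$D_0=D_{\lambda_0}$.
\end{proof}

\subsection{Rate-Distortion Coding with Entanglement Fidelity}

From now on $\Delta=I-\psi^\rho$. Given $0\le x_j\le p_j$ for $j\ge1$, put
$x_0=1-\sum_{j\ge1}x_j$. The amplitude damping channel that lets level $j$
decay to level $0$ with probability $1-x_j/p_j$ produces
\begin{equation}
\omega=\proj\varphi+\sum_{j\ge1}(p_j-x_j)\proj{j0},\qquad
\ket\varphi=\sqrt{p_0}\,\ket{00}+\sum_{j\ge1}\sqrt{x_j}\,\ket{jj}.
\label{adstate}
\end{equation}
Its output has eigenvalues $x_j$, and its entanglement fidelity is
$(p_0+\sum_{j\ge1}\sqrt{p_jx_j})^2$.

\begin{theorem}
\label{thm:ad}
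If $p_0>p_1$, there is $D_0<D_{\max}$ such that, for all $D_0\le D<D_{\max}$,
\begin{equation}
R^q(D)=\min\Big\{H(x_0,\dots,x_{d-1}):\ 0\le x_j\le p_j\ (j\ge1),\ \
p_0+\sum_{j\ge1}\sqrt{p_jx_j}\ge\sqrt{1-D}\Big\},
\label{ad}
\end{equation}
and the exponential strong converse holds at $D$. Moreover, for each $d$ there
is $q_d>0$ such that $D_0=0$ is allowed whenever $p_0\ge1-q_d$.
\end{theorem}

\begin{proof}
Achievability follows from (\ref{ach}) and (\ref{adstate}). For the converse,
fix $0\le D<D_{\max}$ and a minimizer $x$ of (\ref{ad}), and let $\omega$ be
the state (\ref{adstate}). Note that $x_0\ge p_0>x_j$ for $j\ge1$.

In the variables $\sqrt{x_j}$, the constraints are affine and the objective is
continuously differentiable, with partial derivatives $2L_j\sqrt{x_j}$. The
Karush--Kuhn--Tucker conditions therefore hold. Let $2\nu\ge0$ be the
multiplier of the fidelity constraint. Some $x_j$ with $j\ge1$ is positive, and
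stationarity in that variable forces $\nu>0$. This in turn excludes $x_j=0$ for
every $j$, and it makes the fidelity constraint an equality. We obtain
\begin{equation}
L_j\sqrt{x_j}\le\nu\sqrt{p_j},\quad\text{with equality if }x_j<p_j .
\label{kkt}
\end{equation}

Take $G_j=\sqrt{x_j/p_0}\,\ket j\bra0$. The range of $P+G$ is spanned by
$\varphi$ and the vectors $\ket{j0}$, $j\ge1$. Hence (i) holds with $\beta=d$.

To construct $V$, define for $X\ge0$ with $\bra\varphi X\ket\varphi>0$ the
operator
\[
\mathcal K(X)=X-\frac{X\proj\varphi X}{\bra\varphi X\ket\varphi}.
\]
It annihilates $\varphi$. It is also monotone in $X$, since
$\bra v\mathcal K(X)\ket v=\min_{t\in\mathbb C}\bra{v-t\varphi}X\ket{v-t\varphi}$.
Let $Y$ be the diagonal operator on $R$ with entries $Y_0=\nu$ and
$Y_j=\nu\sqrt{p_j/x_j}-L_j\ge0$. Then $(L+Y)\ket\varphi=\nu\ket{\psi^\rho}$, so
\[
\mathcal K(L+Y)=L+\lambda\Delta+(Y-\lambda),\qquad\lambda=\nu/\sqrt{1-D}.
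\]
By (\ref{kkt}), $\Tr\omega\mathcal K(L+Y)=\sum_{j\ge1}(p_j-x_j)Y_j=0$.

For a parameter $0<\mu\le\nu$, define
\[
V=\mathcal K(L+\mu\proj0_R)-L
=\mu\proj0_R-\frac{\proj\xi}{\mu p_0+\sum_{j\ge1}L_jx_j},
\]
where $\ket\xi=\mu\sqrt{p_0}\,\ket{00}+\sum_{j\ge1}L_j\sqrt{x_j}\,\ket{jj}$.
The operator $L+V$ annihilates $\varphi$ and every $\ket{j0}$ with $j\ge1$,
which is (ii). Since $\mu\proj0_R\le Y$, monotonicity gives (\ref{slack}) with
$Y-\lambda$ in place of $Y$. If $L_j\sqrt{x_j}\le\mu$ for all $j\ge1$, then
\begin{equation}
\|V\|\le d^2\mu,\qquad
\av{QVQ}\ge\Big(\mu p_0-\max_{j\ge1}\frac{p_jL_j^2x_j}{\mu p_0}\Big)Q .
\label{Vb}
\end{equation}
By Lemma~\ref{lem:conv}, it only remains to choose $\mu$ so that (iii) holds.

\emph{Low rates.} As $D\uparrow D_{\max}$, the minimum in (\ref{ad}) tends to
zero, so $x_j\to0$ for $j\ge1$. Then (\ref{kkt}) is an equality for every $j$.
It follows that $\nu\to0$ and $s=\nu\sum_{j\ge1}\sqrt{p_j}/L_j=o(\nu)$. With
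$\mu=\nu$, (\ref{Vb}) allows $\gamma=\nu(p_0^2-p_1^2)/p_0$, while
$s+\|V\|^2=o(\nu)$. Thus (iii) holds for all $D$ near $D_{\max}$.

\emph{Nearly pure sources.} Put $q=1-p_0$, $c=c(d,d,d)$, $\mu_d=c/(4d^4)$ and
$\mu=\min\{\nu,\mu_d\}$. Choose $0<q_d\le e^{-2}$ so that
\[
\sqrt{q_d}\,\ln(1/q_d)\le\mu_d,\qquad\sqrt{d\,q_d}\le c\mu_d/4,
\]
and let $q\le q_d$. The function $\sqrt x\ln(1/x)$ increases on $(0,e^{-2}]$,
so $L_j\sqrt{x_j}\le\mu_d$. With (\ref{kkt}), this gives $L_j\sqrt{x_j}\le\mu$.
As $p_0-q/p_0\ge1/2$, (\ref{Vb}) allows $\gamma=\mu/2$, and it gives
$\|V\|^2\le c\mu/4$. Finally $L_j\ge1$, so $x_j\le p_j$ and (\ref{kkt}) imply
\[
s\le\min\{1,\nu\}\sqrt{dq}\le c\mu/4 .
\]
Thus (iii) holds for every $0\le D<D_{\max}$.
\end{proof}

For $d=2$, the fidelity constraint determines $x_1$, and (\ref{ad}) becomes
(\ref{qubit}). Some restriction on $q$ is needed for that formula to hold on
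the whole range. Its second derivative at $D=0$ has the sign of
$(1-q)^2\ln\frac{1-q}q-2$, which is negative for $0.1\le q\le1/2$, whereas
$R^q$ is convex by time-sharing.

The theorem also measures how far the assisted lower bounds are from the truth.
Put $D=D_{\max}-\delta$. By the Cauchy--Schwarz inequality, the smallest
feasible value of $1-x_0$ is $(\sqrt{1-D}-p_0)^2/(1-p_0)$. Since
$H(x)=h(1-x_0)+O(1-x_0)$, we get
\begin{equation}
R^q(D_{\max}-\delta)=(1+o(1))\,\frac{\delta^2\ln(1/\delta)}{2p_0^2(1-p_0)}.
\label{asym}
\end{equation}
The state (\ref{adstate}) has $I(R;B)=H(x)+O(1-x_0)$. The entanglement-assisted
rate $\frac12\min I(R;B)$ is therefore asymptotically at most half of
(\ref{asym}). The classically assisted rate is zero near $D_{\max}$, because
measuring the source in its eigenbasis already gives distortion $1-\Tr\rho^2$.

\section{Sources with a Degenerate Largest Eigenvalue}
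\label{sec:deg}

When $p_0=p_1$, several outputs are equally good at rate zero, and a classical
code can exploit the choice among them. The converse below uses the method of
conditioning on measurement outcomes, as in Brand\~ao and Harrow \cite{BH}. Like
Dong \textit{et al}.~\cite{Dong}, we charge the remaining correlations to the
entanglement that the measurements destroy.

\begin{theorem}
\label{thm:deg}
Suppose that the largest eigenvalue $p$ of $\rho$ has multiplicity $m\ge2$.
Then, as $\delta\downarrow0$,
\begin{equation}
R^q(D_{\max}-\delta)=\frac{m\,\delta^2}{2(m-1)p^3}
\Big(1+O\big(1/\sqrt{\ln(1/\delta)}\big)\Big).
\label{deg}
\end{equation}
In contrast, $R_k(D_{\max}-\delta)\ge h(\delta^2/4)/k$ for every $k$. Hence
$R_k/R^q\to\infty$ for each fixed $k$.
\end{theorem}

\begin{proof}
We begin with the converse. Take a code with $\ln M\le nr$, where $r$ is small,
and let $\Psi$ be its code vector. Fix a POVM $\{\Pi_y\}$ that spans the
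Hermitian operators on $\mathbb C^d$. For $i=1,\dots,n$ in turn, measure $R_i$
and $B_i$ with Kraus operators $\Pi_y^{1/2}$, obtaining $X_i$ and $Y_i$. The
conditional state remains pure. Let $u$ consist of a uniformly random index $i$
and the outcomes $X^{i-1}Y^{i-1}$. Let $\omega_u$ be the conditional state of
$R_iB_i$, with marginals $\rho_u$ and $\tau_u$. Then
$\mathbb E\,\omega_u=\bar\omega$ and $\mathbb E\,\rho_u=\rho$. Moreover,
\begin{align}
n\,\mathbb E\,D(\rho_u\|\rho)&=\sum_iI(R_i;X^{i-1}Y^{i-1})
\le\sum_iI(R_i;R^{i-1}Y^n)\nonumber\\
&=I(R^n;Y^n)\le H(R^nE_A)_\Psi\le nr .
\label{info}
\end{align}
The first inequality is data processing, starting from the state in which only
$B^n$ is measured. The next equality is the chain rule, as the $R_i$ are
independent. The inequality after it holds because $Y^n$ is classical.

Let $I_u$ be the expected decrease of the entanglement entropy in step $i$,
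given $u$. These decreases telescope, so $\mathbb E\,I_u\le r$. Measuring one
side lowers the expected entanglement entropy by the Holevo information between
the outcome and the other side. The two measurements commute, so $I_u$ is at
least each of the two Holevo informations.

Every Hermitian operator of sufficiently small norm equals $\sum_yf(y)\Pi_y$
with $|f|\le1$. For such an operator $b$, the POVM $\{(I\pm b)/2\}$ is a
post-processing of $\{\Pi_y\}$. We can therefore apply Lemma~\ref{lem:cov} in
the appendix to centered and rescaled basis operators on $R_i$ and $B_i$. This
gives $\|\omega_u-\rho_u\otimes\tau_u\|_1=O(e^{t/2}I_u+\sqrt{I_u/t})$ for every
$t>0$. Taking $t=\frac12\ln(1/r)$ and using concavity of the square root,
\begin{equation}
\mathbb E\,\|\omega_u-\rho_u\otimes\tau_u\|_1=O\big(\sqrt{r/\ln(1/r)}\big).
\label{prod}
\end{equation}

Let $\Pi$ project onto the top eigenspace of $\rho$, and define
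\[
A_u=\sqrt\rho\,\tau_u^T\sqrt\rho-\frac pm\,\Pi,\qquad
w_u=1-\Tr\Pi\tau_u,\qquad v=p^3\Big(1-\frac1m\Big).
\]
Then $\|A_u\|\le1$ and
$\mathbb E\Tr\psi^\rho(\rho_u\otimes\tau_u)=p^2+\mathbb E\Tr\rho_uA_u$. With
the convention $p_d=0$, direct expansion gives
\[
\Tr\rho A_u\le-(p^2-p_m^2)w_u,\qquad
\Tr\rho A_u^2\le p^3-\frac{2p^3}m(1-w_u)+\frac{p^3}m=v+\frac{2p^3}m\,w_u .
\]
For all sufficiently small $\lambda>0$, uniformly in $u$, it follows that
\begin{align*}
\lambda\Tr\rho_uA_u-D(\rho_u\|\rho)&\le\ln\Tr\rho\,e^{\lambda A_u}\\
&\le\lambda\Tr\rho A_u+\tfrac12\lambda^2\Tr\rho A_u^2+\lambda^3
\le\tfrac12\lambda^2v+\lambda^3 .
\end{align*}
The first inequality is the Gibbs variational inequality for the outcome of
measuring $A_u$, together with data processing. Average over $u$, take
$\lambda=\sqrt{2r/v}$, and use (\ref{info}) and (\ref{prod}). We obtain
\[
\Tr\psi^\rho\bar\omega-p^2\le\sqrt{2vr}+O\big(\sqrt{r/\ln(1/r)}\big),
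\]
which gives the lower bound in (\ref{deg}).

For the direct part, measure the source in its eigenbasis and apply
(\ref{shannon}) with distortion $1-p_j\delta_{jl}$ between input $j$ and output
$l$. Use outputs $0\le l<m$, with conditional probabilities
$(1-\theta)/m+\theta\delta_{jl}$ for $j<m$, and $1/m$ for $j\ge m$. The
fidelity is $p^2+(m-1)p^2\theta$, and the mutual information is
$\frac12mp(m-1)\theta^2+O(\theta^3)$. Setting $\theta=\delta/((m-1)p^2)$
completes the proof of (\ref{deg}).

Finally, let a code vector of length $k$ have largest squared Schmidt
coefficient $1-\varepsilon$. It is at trace distance $\sqrt\varepsilon$ from a
product vector. Each marginal on $R_iB_i$ is therefore within trace distance
$2\sqrt\varepsilon$ of a state $\rho\otimes\tau_i$, whose fidelity is at most
$p^2$. Distortion $D_{\max}-\delta$ thus requires $\varepsilon\ge\delta^2/4$.
The entanglement entropy is at least $h(\varepsilon)$ if $\varepsilon\le1/2$,
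and at least $\ln2$ otherwise. This proves the bound on $R_k$.
\end{proof}

Combining Theorems~\ref{thm:ad} and \ref{thm:deg} with (\ref{ach}) gives the
following dichotomy.

\begin{corollary}
For the entanglement fidelity distortion and any fixed $k\ge1$, the equality
$R^q=R_k$ holds on an interval $[D_0,D_{\max}]$ with $D_0<D_{\max}$ if and only
if the largest eigenvalue of the source is simple.
\end{corollary}

\section{Conclusion}
\label{sec:concl}

We have removed the regularization from the unassisted quantum rate distortion
function at low rates for generic distortion observables, and at all rates for
nearly pure sources under entanglement fidelity. In both cases an exponential
strong converse holds. For entanglement fidelity, (\ref{asym}) and (\ref{deg})
together give the leading low-rate behavior of every finite-dimensional source.

Our results do not determine $R^q(D)$ at all distortions for all sources. We
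have not computed $D_0$ or $q_d$, and the ranges supplied by the proof are
likely to be much smaller than the true ones. It would be useful to find the
largest $q$ for which (\ref{qubit}) holds. The isotropic qubit also remains
open beyond leading order. A natural question there is whether a classical rate
distortion code, followed by Schumacher compression conditioned on the
codeword, is exactly optimal.

\appendices
\section{Supporting Lemmas}

\begin{lemma}[Tensorization]
\label{lem:tensor}
Let $\{\Pi_y\}$ be a POVM on $R$ with $w_y=\Tr\rho\Pi_y>0$. Let
$\Lambda_y=\Lambda_y^+-\Lambda_y^-$, where $\Lambda_y^\pm$ are completely
positive maps from $RB$ to $B$ with
$(\Lambda_y^++\Lambda_y^-)^\dagger(I)=\Pi_y$. Suppose that an operator $T$ on
$RB$ satisfies
\[
\|\Tr_R[TXT^\dagger]\|_2^2\le\sum_y\|\Lambda_y(X)\|_2^2/w_y
\]
for all operators $X$. Then $\|T^{\otimes n}\Psi\|_4\le1$ for every code vector
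$\Psi$.
\end{lemma}

\begin{proof}
The hypothesis is an inequality between two positive operators on the
Hilbert--Schmidt space of $RB$. Such an inequality is preserved by tensor
powers and by tensoring with the identity on the Hilbert--Schmidt space of
$E_B$. Apply it to the marginal $\sigma$ of $\Psi$ on $R^nB^nE_B$:
\[
\|T^{\otimes n}\Psi\|_4^4
=\big\|\Tr_{R^n}[T^{\otimes n}\sigma(T^\dagger)^{\otimes n}]\big\|_2^2
\le\sum_{y^n}\frac{\|(\Lambda_{y_1}\otimes\dots\otimes\Lambda_{y_n}\otimes
\mathrm{id})(\sigma)\|_2^2}{w_{y_1}\cdots w_{y_n}} .
\]
Each operator in a numerator is a signed sum of positive operators. Their
traces add up to
$\Tr[(\Pi_{y_1}\otimes\dots\otimes\Pi_{y_n})\rho^{\otimes n}]
=w_{y_1}\cdots w_{y_n}$, so this number bounds its $2$-norm. The right side is
therefore at most $\sum_{y^n}w_{y_1}\cdots w_{y_n}=1$.
\end{proof}

\begin{lemma}[Stationarity]
\label{lem:stat}
If $\omega$ minimizes (\ref{lagr}), then $(L+\lambda\Delta+Y)\omega=0$ for some
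Hermitian operator $Y$ on $R$.
\end{lemma}

\begin{proof}
A purification $\phi_{RBE}$ of $\omega$ minimizes the same objective over
vectors with $\Tr_{BE}\proj\phi=\rho$. This constraint has a surjective
derivative, because $\rho$ is invertible. The entropy of $B$ equals
$\frac12\Tr f(\hat\phi)$, where $\hat\phi$ is the Hermitian dilation of the
coefficient matrix of $\phi$ across $B:RE$, and $f(t)=-t^2\ln t^2$. Since $f$
is continuously differentiable on $\mathbb R$, the entropy is differentiable in
$\phi$ even when $\tau$ is singular. Its differential is
$-2\,\mathrm{Re}\bra{d\phi}(\ln\tau+I)\ket\phi$, with the logarithm taken on
the support. The Lagrange multiplier rule gives
$(-\ln\tau-I+\lambda\Delta+Y')\phi=0$ for a Hermitian $Y'$ on $R$. On the
support of $\tau$ we have $-\ln\tau=L-\ln x_0$, and the constants can be
absorbed into $Y'$.
\end{proof}

\begin{lemma}[Covariance and Holevo information]
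\label{lem:cov}
Let $\Psi$ be a bipartite unit vector, and let $a$ and $b$ be Hermitian
contractions on its two sides, each with mean zero. Suppose that the outcome of
each of the POVMs $\{(I\pm a)/2\}$ and $\{(I\pm b)/2\}$ has Holevo information
at most $\chi$ with the opposite side. Then, for every $t>0$,
\[
|\bra\Psi a\otimes b\ket\Psi|\le4e^{t/2}\chi+\sqrt{8\chi/t}.
\]
\end{lemma}

\begin{proof}
Write $\Psi=\sum_j\sqrt{s_j}\ket{jj}$ with $s_j>0$, and let
$\sigma=\sum_js_j\proj j$. The POVM for $b$ leaves the other side in the
equiprobable states $\sigma\pm X$, where $X_{jk}=\sqrt{s_js_k}\,b_{kj}$. We
bound their relative entropies as in Ref.~\cite{GR}. The quantity
\[
g_\sigma(X)=\int_0^\infty\Tr[X(\sigma+y)^{-1}X(\sigma+y)^{-1}]\,dy
\]
is decreasing in $\sigma$ and homogeneous of degree $-1$. Taylor's formula and
$\sigma\pm\theta X\le2\sigma$ give
\[
D(\sigma\pm X\|\sigma)=\int_0^1(1-\theta)\,g_{\sigma\pm\theta X}(X)\,d\theta
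\ge\tfrac14\,g_\sigma(X).
\]
Hence $\sum_{jk}w_{jk}|b_{jk}|^2\le4\chi$, and likewise for $a$, where
\[
w_{jk}=\frac{s_js_k\ln(s_j/s_k)}{s_j-s_k}
\ge\min\{s_j,s_k\}\max\{1,|\ln(s_j/s_k)|\},
\]
with $w_{jk}=s_j$ if $s_j=s_k$.

Now split the sum
$\bra\Psi a\otimes b\ket\Psi=\sum_{jk}\sqrt{s_js_k}\,a_{jk}b_{jk}$ into two
parts and apply the Cauchy--Schwarz inequality to each. The terms with
$|\ln(s_j/s_k)|\le t$ have $\sqrt{s_js_k}\le e^{t/2}w_{jk}$, and they
contribute at most $4e^{t/2}\chi$. The other terms have
$s_js_k\le\max\{s_j,s_k\}w_{jk}/t$. Since
$\sum_{jk}\max\{s_j,s_k\}|a_{jk}|^2\le2$, they contribute at most
$\sqrt{8\chi/t}$.
\end{proof}

\end{document}
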